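\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ha}{\hat\alpha}

\begin{document}

\title{Equilibria of Metric Facility Location Games\\
Analyzed using Capped Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a facility location game, each agent chooses a facility, pays for its own
connection, and shares the opening cost with the other users. Let
$\gamma=3.591\ldots$ solve $\gamma\ln\gamma=\gamma+1$, and let
$\rho=(\gamma+1)/(\gamma-1)=1.7718\ldots$. We show that every metric game, with
arbitrary agent weights, has a profile in which no coalition can reduce its
total payment by a factor greater than $\rho$. Such a profile is a
$\rho$-approximate strong equilibrium and costs at most $\rho$ times the
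optimum. Hansen and Telelis had obtained the factors $e$ and $O(\log W)$,
respectively, where $W$ is the total weight. For unweighted agents our profile
is also an exact Nash equilibrium, and the price of stability is exactly
$\rho$, which confirms their conjecture. We also determine the price of anarchy
of $\beta$-approximate strong equilibria for every $\beta\ge1$, and show that
the price of stability of weighted metric games is linear in the number of
agents.
\end{abstract}

\section{Introduction}

The usual way to show that a cost sharing game has a good equilibrium is to
minimize Rosenthal's potential~\cite{Ros,ADK}. The minimizer is a Nash
equilibrium, and with $n$ agents it costs at most $H_n=1+1/2+\dots+1/n$ times
the optimum. This argument gains nothing from geometry. In facility location
games the minimizer can be off by a factor of nearly $H_n$ even when the metric
has two points. Constant bounds for metric games have therefore been sought by
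following best-response dynamics, which say nothing about coalitions and need
not converge when the agents have weights.

In this paper we show that a small change to the potential removes the
logarithm. Every local minimum of the new potential is nearly optimal and
nearly stable against all coalitions, and for unweighted agents it is still an
exact equilibrium.

\subsection{Capped potentials and dual fitting}

We give each facility a \emph{cap}, and imagine that an outside party pays the
part of any user's share that exceeds the cap. This removes the first and
largest terms from the harmonic sums in the potential. Of course, it also
changes the game. The main step is to choose the caps so that \emph{no subsidy
is paid at a local minimum}. If a facility is subsidized, then either one of
its users should follow a nearby agent elsewhere, or all nearby agents pay so
much that they should move to this facility together.

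Once the subsidies are gone, the agents' payments cover the cost of the
solution exactly. We then use dual fitting with a factor-revealing LP, the
method of Jain, Mahdian, Markakis, Saberi and Vazirani~\cite{JMMSV}, to show
that the payments divided by $\rho$ are feasible for the dual of the facility
location LP. Our caps depend only on the instance, as do the facility radii of
Mettu and Plaxton~\cite{MP}. Local search on Rosenthal's potential and
modifications of it was used for set cover by Gupta, Lee and Li~\cite{GLL}.

\subsection{The facility location game}

We are given a finite set of facilities and a set of $n$ agents. Facility $i$
has opening cost $f_i\ge0$, agent $j$ has weight $w_j>0$, and $c_{ij}$ is the
distance between them in a metric space. A \emph{profile} $\sigma$ assigns a
facility $\sigma_j$ to each agent $j$. The \emph{load} $W_i$ is the total
weight of the users of facility $i$. An agent $j$ who uses $i$ pays
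$w_j\alpha_j(\sigma)$, where
\[
\alpha_j(\sigma)=c_{ij}+f_i/W_i
\]
is its \emph{unit cost}. The \emph{cost} of $\sigma$ is the sum of the
payments, and $\OPT$ is the least cost of a profile. The game is
\emph{unweighted} if all weights are $1$.

A \emph{deviation} of a nonempty coalition $K$ is a profile $\tau$ that agrees
with $\sigma$ outside $K$. For $\beta\ge1$, the profile $\sigma$ is a
\emph{$\beta$-strong equilibrium} if no coalition $K$ has a deviation with
$\alpha_j(\sigma)>\beta\alpha_j(\tau)$ for all $j\in K$. It is a (pure)
\emph{Nash equilibrium} if this holds with $\beta=1$ for single agents. The
\emph{price of stability} of a game is the cost of its cheapest Nash
equilibrium divided by $\OPT$. For a class of games we take the supremum over
the games that have an equilibrium.

The game is a special case of the network design games of Anshelevich et
al.~\cite{ADK}, who proved the bound $H_n$ on the unweighted price of
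stability. For general networks, logarithmic guarantees are known for weighted
agents~\cite{CR,GP} and for coalitions~\cite{Alb}. Rodrigues and
Xavier~\cite{RX} survey the facility location case.

The closest work is that of Hansen and Telelis~\cite{HT}. They showed that
$1$-strong equilibria need not exist in unweighted metric games, and that
$e$-strong equilibria always exist, even without the triangle inequality. A
claim of $2.36$-strong equilibria in an earlier version of their paper was
withdrawn. They bounded the cost of $e$-strong equilibria by $O(\log W)\,\OPT$
for total weight $W$, and by $O(\OPT)$ in unweighted metric games. A bound of
order $\beta\log\beta$ for $\beta$-strong equilibria of metric games appears
in~\cite{HT2}.

For unweighted metric games, Hansen and Telelis placed the price of stability
between $1.45$ and $2.36$. They found a lower bound above $1.77$
experimentally, and conjectured that it is tight. Their analysis of
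best-response dynamics already arrives at the fraction in our
Lemma~\ref{lem:solve}, and $2.36$ comes from a coarse estimate of that
fraction, so the constant $\rho$ is implicit in their work. However, their
derivation assumes that the agents of each optimal facility make their first
moves consecutively. We do not see how to guarantee this, because an agent may
want to move only after agents of other facilities have moved. Our proof does
not use these dynamics.

\subsection{Our results}

Throughout, $\gamma>1$ is the root of $\gamma\ln\gamma=\gamma+1$, and
\[
\rho=\frac{\gamma+1}{\gamma-1}=1.7718\ldots.
\]

Our main result, Theorem~\ref{thm:main}, is that every weighted metric game has
a profile $\sigma$ such that
\begin{equation}\label{eq:main}
\sum_{j\in K}w_j\alpha_j(\sigma)\le\rho\sum_{j\in K}w_j\alpha_j(\tau)
\end{equation}
for every coalition $K$ and every deviation $\tau$ of $K$. Thus $\sigma$ is a
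$\rho$-strong equilibrium, even if the members of a coalition may pay each
other. Taking $K$ to be the set of all agents shows that $\sigma$ costs at most
$\rho\,\OPT$. For metric games, this lowers both the factor $e$ and the factor
$O(\log W)$ of~\cite{HT} to $\rho$.

In an unweighted game, $\sigma$ is also an exact Nash equilibrium. With this
requirement $\rho$ is best possible: the price of stability is exactly $\rho$,
even for tree metrics. Theorem~\ref{thm:pos} gives its value for each number of
agents. Section~\ref{sec:tradeoff} gives the tight tradeoff between opening and
connection costs.

In Section~\ref{sec:variants} we consider three variants. We find the exact
worst-case cost of a $\beta$-strong equilibrium for every $\beta$, with or
without weights. The ratio to $\OPT$ is $\rho$ for $\beta=1$ and about $6.48$
for $\beta=e$. Next, we show that approximate stability is unavoidable for
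weighted agents. A weighted metric game may have no Nash equilibrium, and when
it has one, its price of stability can be arbitrarily close to $n-5$. Finally,
we extend the bound $\rho$ on the price of stability to facilities with
economies of scale.

\section{The algorithm}\label{sec:alg}

For a set $S$ of agents, write $w(S)=\sum_{j\in S}w_j$ and
$c_i(S)=\sum_{j\in S}w_jc_{ij}$. A \emph{star} $(i,S)$ consists of a facility
and a nonempty set of agents, and costs $f_i+c_i(S)$. The LP that covers the
agents fractionally by stars has the dual
\begin{equation}\label{eq:dual}
\begin{array}{ll}
\text{maximize}&\sum_j v_j\\[1mm]
\text{subject to}&\sum_{j\in S}v_j\le f_i+c_i(S)\quad\text{for every star }(i,S),\\[1mm]
&v\ge0 .
\end{array}
\end{equation}
Every profile splits into stars, so the value of any feasible $v$ is at most
$\OPT$. We want a profile whose payments are nearly feasible
for~\eqref{eq:dual}.

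Rosenthal's potential does not provide one. It charges $f_iH_t$ for a facility
with $t$ unweighted users, plus the connection costs. Place $n$ agents at a
facility of cost $1$, and put a free facility at a distance slightly below
$H_n/n$. The potential is least when everybody uses the free facility, at a
cost of nearly $H_n$. The loss comes from the large shares $1,1/2,1/3,\ldots$,
which nobody pays in the optimal profile.

To treat both kinds of games at once, let $\langle u\rangle=\lceil u\rceil$ if
the game is unweighted, and $\langle u\rangle=u$ otherwise. Given caps
$m_i\ge0$, define
\[
s_i(u)=\min\Bigl(\frac{f_i}{\langle u\rangle},\,m_i\Bigr)\quad(u>0),
\qquad
G_i(x)=\int_0^x s_i(u)\,du .
\]
The function $s_i$ is nonincreasing, so $G_i$ is concave. The \emph{capped
potential} of a profile is
\[
\Phi(\sigma)=\sum_j w_jc_{\sigma_jj}+\sum_i G_i(W_i).
\]

To choose the caps, write $x_+=\max(x,0)$ and let
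\[
h_i(m)=\max_{S\ne\emptyset}\left(\int_0^{w(S)}
\Bigl(m-\frac{f_i}{\langle u\rangle}\Bigr)_+du-2c_i(S)\right).
\]
This function is continuous, nondecreasing and unbounded, and $h_i(0)\le0$.
Hence it takes every positive value.

\medskip
\noindent\textbf{Algorithm} (with parameter $\epsilon>0$)
\begin{enumerate}
\item For each facility $i$, let $m_i$ be the least $m\ge0$ with
$h_i(m)=\epsilon$.
\item Start from any profile. While $\Phi$ can be decreased by moving some set
of agents to one common facility, make such a move.
\end{enumerate}

The algorithm stops because there are finitely many profiles. By the choice of
the caps, every facility $i$ satisfies
\begin{equation}\label{eq:cap}
\max_{S\neq\emptyset}\bigl(m_iw(S)-G_i(w(S))-2c_i(S)\bigr)=\epsilon .
\end{equation}
The parameter $\epsilon$ serves only to break ties, and we will let it tend to
zero. In the example above, the cap of the first facility tends to $1/n$.

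\section{Analysis of the algorithm}

Let $\sigma$ be an output of the algorithm, with loads $W_i$ and unit costs
$\alpha_j$. For a user $j$ of facility $i$, define the \emph{capped unit cost}
\[
\ha_j=c_{ij}+s_i(W_i)=c_{ij}+\min(f_i/W_i,\,m_i).
\]

\subsection{No subsidy is paid}

We begin with two constraints on the capped costs. The first expresses local
optimality, and the second adds the triangle inequality.

\begin{lemma}\label{lem:local}
Let $(i,S)$ be a star, and let $b\ge0$ be at most the total weight of the users
of $i$ outside $S$. Then
\[
\sum_{j\in S}w_j(\ha_j-c_{ij})\le G_i(b+w(S))-G_i(b).
\]
\end{lemma}

\begin{proof}
Let $U$ be the set of members of $S$ who use $i$, and let $T=S\setminus U$.
Then $W_i\ge b+w(U)$.

Removing weight $x$ from a facility $i'$ lowers its term in $\Phi$ by at least
$x\,s_{i'}(W_{i'})$, since $s_{i'}$ is nonincreasing. Moving $T$ to $i$ does
not decrease $\Phi$. Therefore
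\[
\sum_{j\in T}w_j(\ha_j-c_{ij})\le G_i(W_i+w(T))-G_i(W_i)
\le G_i(b+w(S))-G_i(b+w(U)),
\]
where the second step uses concavity. Each $j\in U$ has
$\ha_j-c_{ij}=s_i(W_i)$, and $s_i(u)\ge s_i(W_i)$ for $u\le b+w(U)$. Hence
\[
\sum_{j\in U}w_j(\ha_j-c_{ij})\le G_i(b+w(U))-G_i(b).
\]
Adding the two inequalities proves the lemma.
\end{proof}

\begin{lemma}\label{lem:metric}
For all agents $j,l$ and every facility $i$, we have
$\ha_l\le\ha_j+c_{ij}+c_{il}$.
\end{lemma}

\begin{proof}
Let $i'=\sigma_j$. We claim that $\ha_l\le c_{i'l}+s_{i'}(W_{i'})$. This is an
equality if $l$ uses $i'$. Otherwise, apply Lemma~\ref{lem:local} to the star
$(i',\{l\})$ with $b=W_{i'}$. It gives
\[
w_l(\ha_l-c_{i'l})\le G_{i'}(W_{i'}+w_l)-G_{i'}(W_{i'})\le w_l\,s_{i'}(W_{i'}),
\]
which is the claim. Now use $c_{i'l}\le c_{i'j}+c_{ij}+c_{il}$.
\end{proof}

\begin{lemma}\label{lem:nosubsidy}
Every agent $j$ has $\ha_j=\alpha_j$.
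\end{lemma}

\begin{proof}
Suppose that $f_i/W_i>m_i$ for a facility $i$ with some user $l$. Then
$\ha_l=c_{il}+m_i$. By Lemma~\ref{lem:metric}, every agent $j$ satisfies
\[
\ha_j-c_{ij}\ge m_i-2c_{ij}.
\]
Multiply by $w_j$, sum over any nonempty set $S$, and apply
Lemma~\ref{lem:local} with $b=0$. We get $m_iw(S)-2c_i(S)\le G_i(w(S))$ for
every such $S$. This contradicts~\eqref{eq:cap}.
\end{proof}

We can now remove $\epsilon$.

\begin{lemma}\label{lem:limit}
There are a profile $\sigma$ and caps $m_i\ge0$ such that, for every star
$(i,S)$ and every $b$ as in Lemma~\ref{lem:local},
\begin{align}
\sum_{j\in S}w_j\alpha_j(\sigma)&\le c_i(S)+G_i(b+w(S))-G_i(b),\label{eq:A}\\
m_iw(S)&\le G_i(w(S))+2c_i(S).\label{eq:B}
\end{align}
If the game is unweighted, then $\sigma$ is a Nash equilibrium.
\end{lemma}

\begin{proof}
Since there are finitely many profiles, some $\sigma$ is an output for a
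sequence of values of $\epsilon$ decreasing to zero. Along this sequence the
caps decrease, so they converge. The values of $G_i$ depend continuously on
$m_i$. In the limit, Lemmas~\ref{lem:local} and~\ref{lem:nosubsidy}
give~\eqref{eq:A}, and \eqref{eq:cap} gives~\eqref{eq:B}.

Suppose that the game is unweighted and $i\ne\sigma_j$. Taking $S=\{j\}$ and
$b=W_i$ in~\eqref{eq:A} gives
\[
\alpha_j(\sigma)\le c_{ij}+s_i(W_i+1)\le c_{ij}+f_i/(W_i+1).
\]
So $j$ cannot gain by moving to $i$.
\end{proof}

Until the end of Section~\ref{sec:tradeoff}, the profile $\sigma$ and the caps
are those of Lemma~\ref{lem:limit}.

\subsection{Deriving a factor-revealing LP}

In the rest of this section the game is unweighted. Fix a star $(i,S)$ with $k$
agents, and put $f=f_i$, $m=m_i$, $D=c_i(S)$ and $x_t=s_i(t)$ for
$1\le t\le k$. By~\eqref{eq:A} with $b=0$, the agents of $S$ pay at most
$D+\sum_tx_t$. The definition of $s_i$ and inequality~\eqref{eq:B} lead to the
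following program.
\begin{equation}\label{eq:lp}
\begin{array}{lll}
z_k=&\text{maximize}&D+\sum_{t=1}^kx_t\\[1mm]
&\text{subject to}&f+D\le1\\[1mm]
&&x_t\le f/t\ \text{ and }\ x_t\le m\qquad(1\le t\le k)\\[1mm]
&&km\le\sum_{t=1}^kx_t+2D\\[1mm]
&&f,D,m,x_1,\dots,x_k\ge0 .
\end{array}
\end{equation}

\begin{lemma}\label{lem:star}
The agents of any star $(i,S)$ with $|S|=k$ pay at most $z_k(f_i+c_i(S))$
in~$\sigma$.
\end{lemma}

\begin{proof}
The values above satisfy every constraint except possibly the first. These
constraints are homogeneous, so dividing by $f+D$ gives a feasible solution.
If $f+D=0$, then all $x_t$ vanish and the agents of $S$ pay nothing.
\end{proof}

\subsection{Solving the LP}

\begin{lemma}\label{lem:solve}
For every $k\ge1$,
\[
z_k=\max_{1\le t\le k}\ \frac{k/t+1+(H_k-H_t)}{k/t+1-(H_k-H_t)} .
\]
Moreover, $z_k\le\rho$, and $z_k\to\rho$ as $k\to\infty$.
\end{lemma}

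\begin{proof}
By homogeneity, we may drop the first constraint and maximize
$(D+\sum_tx_t)/(f+D)$ instead. If $f=0$, this ratio is $1$, which is the term
$t=k$ of the formula. So assume $f=1$.

Raising each $x_t$ to $\min(1/t,m)$ preserves feasibility. The constraint on
$km$ then reads $\sum_t(m-1/t)_+\le2D$. Raise $m$, and the $x_t$ with it, as
far as this constraint allows. Now $m\ge1/k$, and the ratio equals
\begin{equation}\label{eq:ratio}
\frac{km-D}{1+D},\qquad\text{where}\quad D=\frac12\sum_{r=1}^k(m-1/r)_+ .
\end{equation}
Conversely, every $m\ge1/k$ gives a feasible solution of this form.

Between consecutive points of $1/k,\dots,1/2,1$, expression~\eqref{eq:ratio} is
a quotient of affine functions of $m$, and is therefore monotone. The same
holds on $[1,\infty)$, where it tends to $1$. So the maximum is attained at
some $m=1/t$. There $2D=k/t-1-(H_k-H_t)$, which gives the formula.

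Put $y=k/t$. The tangent to the logarithm at $\gamma$ gives
\[
H_k-H_t\le\ln y\le\ln\gamma+y/\gamma-1=(y+1)/\gamma .
\]
Hence $z_k\le(1+1/\gamma)/(1-1/\gamma)=\rho$. Both inequalities become tight
when $t=\lceil k/\gamma\rceil$ and $k\to\infty$.
\end{proof}

The optimal solutions of the LP also yield worst-case games. The construction
below simplifies that of~\cite{HT}, which uses distances of the same form.

\begin{theorem}\label{thm:pos}
The price of stability of unweighted metric games with $n$ agents is
$\max_{k\le n}z_k$. Over all $n$, it is $\rho$. Both statements remain true for
tree metrics.
\end{theorem}

\begin{proof}
For the upper bound, sum Lemma~\ref{lem:star} over the stars of an optimal
profile.

For the lower bound, fix $t\le k\le n$. Let $m=1/t$, $0<\delta<m/2$, and
$d_r=\frac12(m-1/r)_+$ for $1\le r\le k$. Take a tree consisting of a center
and $k$ legs of length $m-\delta$. Put a facility of cost $1$ at the center and
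a free facility at the tip of each leg. Agent $r$ lies on leg $r$, at distance
$d_r$ from the center. The other $n-k$ agents lie at a tip, and use it in every
equilibrium.

Suppose that $u\ge1$ agents use the center in an equilibrium. One of them has
index $r\ge u$, and pays
\[
d_r+1/u\ge d_r+1/r\ge m-d_r .
\]
At its own tip it would pay $m-\delta-d_r$, a contradiction. So every
equilibrium uses only tips, and costs at least $k(m-\delta)-D$, where
$D=\sum_rd_r$. On the other hand, $\OPT\le1+D$. As $\delta\to0$, the quotient
of these bounds tends to~\eqref{eq:ratio}.
\end{proof}

\section{Deviations by coalitions}

We return to arbitrary weights. Dual feasibility alone does not
imply~\eqref{eq:main}, because a coalition may join a facility whose other
users pay part of the opening cost. The next lemma shows that this does not
increase the factor.

\begin{lemma}\label{lem:outsiders}
Let $(i,S)$ be a star, with $k=w(S)$ and $D=c_i(S)$. For every $b\ge0$,
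\[
G_i(b+k)-G_i(b)\le\rho\,\frac{k}{b+k}\,f_i+(\rho-1)D .
\]
\end{lemma}

\begin{proof}
We omit the index $i$. We use only~\eqref{eq:B} and the bound
$s(u)\le\min(f/u,m)$.

First let $b\ge k$, so that $p=k/(b+k)\le1/2$. By the convexity of $-\ln(1-p)$,
\[
G(b+k)-G(b)\le-f\ln(1-p)\le(2\ln2)\,pf\le\rho pf .
\]

Now let $b<k$. Put $x=b/k$ and $v=(k+(\gamma-1)b)/\gamma$. Then $b<v<k$ and
$k-v=(\gamma-1)(v-b)$. Bounding $s(u)$ by $m$ for $u\le v$, and by $f/u$ for
$u>v$, gives
\[
G(b+k)-G(b)\le(v-b)m+f\ln\frac{b+k}{v},
\qquad
G(k)\le vm+f\ln\frac kv .
\]
The second inequality and~\eqref{eq:B} imply $(k-v)m\le2D+f\ln(k/v)$.
Substituting this into the first inequality, we obtain
\[
G(b+k)-G(b)\le\frac{2D}{\gamma-1}
+f\left(\frac{\gamma}{\gamma-1}\ln\frac kv+\ln(1+x)\right).
\]
We have $2/(\gamma-1)=\rho-1$, $k/v=\gamma/(1+(\gamma-1)x)$ and
$\gamma\ln\gamma/(\gamma-1)=\rho$. So the coefficient of $f$ equals
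$\rho/(1+x)+\varphi(x)$, where
\[
\varphi(x)=\frac{\rho x}{1+x}+\ln(1+x)
-\frac{\gamma}{\gamma-1}\ln\bigl(1+(\gamma-1)x\bigr).
\]
It remains to show that $\varphi(x)\le0$. Clearly $\varphi(0)=0$. Using
$(\rho+1)(\gamma-1)=2\gamma$, we find
\begin{align*}
(1+x)^2\bigl(1+(\gamma-1)x\bigr)\varphi'(x)
&=(\rho+1+x)\bigl(1+(\gamma-1)x\bigr)-\gamma(1+x)^2\\
&=\rho+1-\gamma+x-x^2 .
\end{align*}
This is negative, since $\rho<2$, $\gamma>3.5$ and $x-x^2\le1/4$.
\end{proof}

\begin{theorem}\label{thm:main}
Every weighted metric facility location game has a profile $\sigma$ with the
following properties.
\begin{enumerate}
\item Inequality~\eqref{eq:main} holds for every coalition $K$ and every
deviation $\tau$ of $K$. In particular, $\sigma$ is a $\rho$-strong
equilibrium.
\item The values $w_j\alpha_j(\sigma)/\rho$ are feasible for~\eqref{eq:dual}.
In particular, $\sigma$ costs at most $\rho$ times the optimum of the LP
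relaxation.
\item If the game is unweighted, then $\sigma$ is a Nash equilibrium.
\end{enumerate}
The statement is false for every constant smaller than $\rho$.
\end{theorem}

\begin{proof}
Fix $K$ and $\tau$. For a facility $i$ that is used by $K$ in $\tau$, let
$S=\{j\in K:\tau_j=i\}$, and let $b$ be the weight of the users of $i$ outside
$K$. These agents use $i$ in both profiles. So~\eqref{eq:A} applies, and $i$
has load $b+w(S)$ in $\tau$. By Lemma~\ref{lem:outsiders},
\[
\sum_{j\in S}w_j\alpha_j(\sigma)
\le\rho\left(c_i(S)+\frac{w(S)}{b+w(S)}\,f_i\right)
=\rho\sum_{j\in S}w_j\alpha_j(\tau).
\]
Summing over $i$ proves the first property. The same inequality, for an
arbitrary star and $b=0$, is the second. The third is part of
Lemma~\ref{lem:limit}. A smaller constant would contradict
Theorem~\ref{thm:pos}.
\end{proof}

\section{Trading opening costs against connection costs}\label{sec:tradeoff}

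The caps do not depend on $\gamma$. For this reason, the one profile $\sigma$
satisfies a whole family of guarantees.

\begin{theorem}
Let $y>1$. If some profile has opening cost $F$ and connection cost $C$, then
$\sigma$ costs at most
\[
\frac{y\ln y}{y-1}\,F+\frac{y+1}{y-1}\,C .
\]
For Nash equilibria of unweighted games, neither coefficient can be decreased
without increasing the other.
\end{theorem}

\begin{proof}
Consider a star, with $k=w(S)$ and $D=c_i(S)$. Splitting the integral at $k/y$
and using~\eqref{eq:B}, we get
\[
G_i(k)\le\frac{km_i}{y}+f_i\ln y\le\frac{G_i(k)+2D}{y}+f_i\ln y .
\]
Hence $G_i(k)\le(f_i\,y\ln y+2D)/(y-1)$. Insert this in~\eqref{eq:A} with
$b=0$, and sum over the stars of the given profile.

For tightness, let $t\to\infty$, $k/t\to y$ and $k\delta\to0$ in the game of
Theorem~\ref{thm:pos}, with $n=k$. The profile that uses only the center has
$F=1$ and $C\to(y-1-\ln y)/2>0$. In the limit, every equilibrium costs at least
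$(y+1+\ln y)/2$, which equals the stated bound.
\end{proof}

\section{Variants of the game}\label{sec:variants}

\subsection{The worst approximate strong equilibrium}

So far we have chosen the profile. We now bound the cost of an arbitrary
$\beta$-strong equilibrium. Let $\kappa=1+\beta\ln\beta$, and let $\eta>1$
solve $\eta\ln\eta=\eta+\kappa$. The function $y\ln y-y$ increases for $y\ge1$
and is below $\kappa$ at $y=\beta$, so $\eta>\beta$. Define
\[
\psi(\beta)=\beta\,\frac{\eta+1}{\eta-\beta}.
\]
Then $\psi(1)=\rho$ and $\psi(e)\approx6.48$.

\begin{theorem}
Every $\beta$-strong equilibrium of a weighted metric game costs at most
$\psi(\beta)\,\OPT$. For every $\beta\ge1$ this factor is best possible, even
for unweighted games on trees.
\end{theorem}

\begin{proof}
Let $\alpha_j$ be the unit costs in a $\beta$-strong equilibrium. Fix a star
$(i,S)$, and put $f=f_i$, $k=w(S)$ and $D=c_i(S)$. It suffices to show that the
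agents of $S$ pay at most $\psi(\beta)(f+D)$. Define
\[
x_j=\alpha_j/\beta-c_{ij},\qquad X=\sum_{j\in S}w_jx_j,\qquad
m=\min_{j\in S}(\alpha_j+c_{ij}).
\]
The agents of $S$ pay $\beta(X+D)$.

By choosing the facility of $j$, agent $l$ gets a unit cost of at most
$c_{il}+c_{ij}+\alpha_j$. Hence $x_l\le m$ for all $l\in S$. Also, any nonempty
$T\subseteq S$ can move to $i$ together, so some $j\in T$ has $x_j\le f/w(T)$.
Start with $T=S$ and repeatedly remove such an agent $j$, assigning to it the
interval $(w(T)-w_j,\,w(T)]$. These intervals partition $(0,k]$. For $u$ in the
interval of $j$,
\[
x_j\le\min(f/u,m)\qquad\text{and}\qquad
c_{ij}\ge\frac{(m-\beta f/u)_+}{\beta+1}.
\]
The second bound follows from $m\le\alpha_j+c_{ij}=\beta x_j+(\beta+1)c_{ij}$.

If $f=0$, then $X\le0$ and we are done. Otherwise, let $y=\max(km/f,\beta)$.
Integrating the two bounds over $(0,k]$ gives
\begin{equation}\label{eq:XD}
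X\le f(1+\ln y),\qquad D\ge f\,\frac{y-\beta-\beta\ln(y/\beta)}{\beta+1}.
\end{equation}
Therefore
\[
\frac{\beta(X+D)}{f+D}\le\beta\left(1+\frac{f\ln y}{f+D}\right)
\le\beta\left(1+\frac{(\beta+1)\ln y}{y+\kappa-\beta\ln y}\right).
\]
The tangent to the logarithm at $\eta$ gives $y+\kappa\ge\eta\ln y$. So the
right side is at most $\beta(1+(\beta+1)/(\eta-\beta))=\psi(\beta)$, with
equality at $y=\eta$.

For tightness, take $k$ unweighted agents, and let $m=\eta/k$ and
\[
d_r=\frac{(m-\beta/r)_+}{\beta+1},\qquad
a_r=\beta\bigl(d_r+\min(1/r,m)\bigr)\qquad(1\le r\le k).
\]
Note that $d_r+a_r\ge m$. Join agent $r$ to a central facility of cost $1$ by
an edge of length $d_r$, and to a free facility of its own by an edge of length
$a_r$. Let every agent use its own facility.

This profile is a $\beta$-strong equilibrium. Indeed, at the facility of
another agent, agent $r$ would pay at least $d_r+m\ge a_r/\beta$. If $u$ agents
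move to the center, then one of them has index $r\ge u$, and pays at least
$d_r+1/r\ge a_r/\beta$.

The profile costs $\beta(X+D)$, where $X=\sum_r\min(1/r,m)$ and $D=\sum_rd_r$,
while $\OPT\le1+D$. As $k\to\infty$, the sums $X$ and $D$ tend to the bounds
in~\eqref{eq:XD} with $f=1$ and $y=\eta$. Hence $\beta(X+D)/(1+D)$ tends to
$\psi(\beta)$.
\end{proof}

\subsection{Exact equilibria with weighted agents}

The third property in Theorem~\ref{thm:main} does not extend to weighted games.
In any Nash equilibrium each agent pays at most $\OPT$, since it could use its
facility from an optimal profile. So the price of stability is at most $n$.
This trivial bound is nearly tight.

\begin{theorem}
There is a weighted metric game with four agents and no Nash equilibrium. For
every $n\ge10$, the price of stability of weighted metric games with $n$ agents
is at least $n-5$.
\end{theorem}

\begin{proof}
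Agents $1,2,3,4$ have weights $1,2,2,1$. Facilities $P,Q,R$ have opening costs
$96,72,240$. Let $L=1000$, and take the shortest path metric of the graph with
the following edges.
\[
\begin{array}{c|ccccccc}
\text{edge}&1P&1R&2Q&2P&3R&3Q&4R\\\hline
\text{length}&L+26&L&L+13&L&L&L+43&L
\end{array}
\]
A facility that is not adjacent to an agent is at distance at least $3L$ from
it. So in an equilibrium every agent uses an adjacent facility, and agent $4$
uses $R$. Each of agents $1,2,3$ has two options, and at each option it may be
joined by exactly one of the other two. Their unit costs, less $L$, are as
follows.
\[
\begin{array}{c|ccc|ccc}
\text{agent}&\text{option}&\text{joined}&\text{not joined}
&\text{option}&\text{joined}&\text{not joined}\\\hline
1&P&58&122&R&60&120\\
2&Q&31&49&P&32&48\\
3&R&60&80&Q&61&79
\end{array}
\]
Each agent prefers its first option exactly when it would be joined there. An
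equilibrium would therefore satisfy
\[
1\text{ uses }P\iff2\text{ uses }P\iff3\text{ uses }R\iff1\text{ uses }R,
\]
which is impossible.

For the second claim, let $M$ be large and extend this game. Add a facility $A$
of cost $100M$ and a free facility $Z$, joined by an edge of length $100$.
Place $n-5$ \emph{heavy} agents of weight $M$ at $A$. Add an agent $5$ of
weight $1$, joined to $P$ and to $A$ by edges of length $L$. In an equilibrium,
agents $1$ to $4$ still use adjacent facilities, the heavy agents use $A$ or
$Z$, and agent $5$ uses $P$, $A$ or $Z$.

Suppose that a heavy agent uses $A$ in an equilibrium. Then all of them do,
since joining it has unit cost at most $50$. Agent $5$ would pay at most $L+20$
at $A$ and at least $L+96/4=L+24$ at $P$, so it does not use $P$. Then agents
$1$ to $4$ are playing the first game, which has no equilibrium. Hence in every
equilibrium all heavy agents use $Z$, and the cost is at least $100M(n-5)$.

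An equilibrium does exist. Let the heavy agents use $Z$, let agents $1,2,5$ use
$P$, let agent $3$ use $Q$, and let agent $4$ use $R$. The unit costs of agents
$1,2,3,5$, less $L$, are $50,24,79,24$. Their best alternatives are
$120,31,80,100$. Agent $4$ has no other adjacent facility, and a heavy agent
has unit cost $100$ whether it stays at $Z$ or moves to $A$.

Finally, $\OPT\le100M+O(1)$ as $M\to\infty$, which proves the claim.
\end{proof}

\subsection{Economies of scale}

Suppose that the agents are unweighted, and that facility $i$ costs $f_i(t)$
when it has $t\ge1$ users, who share this cost equally. Assume that $f_i(t)$ is
nondecreasing and $f_i(t)/t$ is nonincreasing. This includes all nonnegative,
nondecreasing concave costs.

Replace $f_i/\langle u\rangle$ by $f_i(\lceil u\rceil)/\lceil u\rceil$ in
Section~\ref{sec:alg}. Lemmas~\ref{lem:local}--\ref{lem:limit} use only the
fact that this share is nonincreasing, so they remain valid. For a star with
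$k$ agents and $t\le k$, we have $s_i(t)\le f_i(t)/t\le f_i(k)/t$. Hence
Lemma~\ref{lem:star} holds with $f_i(k)$ in place of $f_i$. The price of
stability of this larger class is therefore also exactly $\rho$.

\section{Discussion}

The triangle inequality enters the proof of Theorem~\ref{thm:main} only through
Lemma~\ref{lem:metric}, which says that one agent can imitate another at the
price of the distance between them. That fact rules out a facility with few
users in a crowded neighborhood. We may then lower the potential of such states
without creating false equilibria.

Two questions remain open. First, $\rho$ is tight for the price of stability
and for Theorem~\ref{thm:main} as a whole, but we do not know the least $\beta$
for which every metric game has a $\beta$-strong equilibrium. It is greater
than $1$ by~\cite{HT}, and we have shown that it is at most $\rho$. Second, our
algorithm is a finite local search, and we have no polynomial bound on its
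running time. We do not know whether a profile satisfying~\eqref{eq:main} with
a factor close to $\rho$ can be found in polynomial time.

\begin{thebibliography}{99}

\bibitem{Alb} S.~Albers. On the value of coordination in network design.
\emph{SIAM Journal on Computing}, 38(6), 2009.

\bibitem{ADK} E.~Anshelevich, A.~Dasgupta, J.~Kleinberg, \'E.~Tardos,
T.~Wexler, and T.~Roughgarden. The price of stability for network design with
fair cost allocation. \emph{SIAM Journal on Computing}, 38(4), 2008.

\bibitem{CR} H.-L.~Chen and T.~Roughgarden. Network design with weighted
players. \emph{Theory of Computing Systems}, 45(2), 2009.

\bibitem{GP} Y.~Giannakopoulos and D.~Po\c{c}as. A unifying approximate
potential for weighted congestion games. arXiv:2005.10101, 2020.

\bibitem{GLL} A.~Gupta, E.~Lee, and J.~Li. A local search-based approach for
set covering. In \emph{Proceedings of SOSA}, 2023.

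\bibitem{HT} T.~D.~Hansen and O.~A.~Telelis. On pure and (approximate) strong
equilibria of facility location games. In \emph{Proceedings of WINE}, 2008.
Full version: arXiv:0809.4792.

\bibitem{HT2} T.~D.~Hansen and O.~A.~Telelis. Improved bounds for facility
location games with fair cost allocation. In \emph{Proceedings of COCOA}, 2009.

\bibitem{JMMSV} K.~Jain, M.~Mahdian, E.~Markakis, A.~Saberi, and
V.~V.~Vazirani. Greedy facility location algorithms analyzed using dual fitting
with factor-revealing LP. \emph{Journal of the ACM}, 50(6), 2003.

\bibitem{MP} R.~R.~Mettu and C.~G.~Plaxton. The online median problem.
\emph{SIAM Journal on Computing}, 32(3), 2003.

\bibitem{RX} F.~C.~Rodrigues and E.~C.~Xavier. Non-cooperative facility
location games: a survey. \emph{Revista de Inform\'atica Te\'orica e Aplicada},
24(1), 2017.

\bibitem{Ros} R.~W.~Rosenthal. A class of games possessing pure-strategy Nash
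equilibria. \emph{International Journal of Game Theory}, 2, 1973.

\end{thebibliography}

\end{document}
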